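\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Entire square grid circle patterns]{Classification of entire circle patterns with the combinatorics of the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the entire immersed circle patterns in the plane with the combinatorics of the square grid. Apart from the Doyle spirals, they form two copies of an explicit infinite-dimensional convex set. As a consequence we answer a question of Schramm: only a Doyle spiral can have the universal cover of the punctured plane as its surface.
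\end{abstract}

\maketitle

\section{Introduction}

This paper is about the circle patterns that Schramm \cite{schramm} introduced as a discrete model of locally univalent entire functions. Such a pattern has one circle for each point of $\Z^2$. Neighboring circles are orthogonal, and the four neighbors of a circle go once around it, but distant circles may overlap. If $r(v)$ is the radius at $v$, the patterns correspond to the solutions $u=\log r$ of
\begin{equation}\label{eq:main}
\sum_{v'\sim v} g\big(u(v')-u(v)\big)=0\quad\text{in }\Z^2,\qquad g(t)=2\arctan e^t-\frac\pi2 .
\end{equation}
For example, since $g$ is odd, every function
\begin{equation}\label{eq:bilinear}
u(m,n)=c_0+c_1m+c_2n+c_3mn
\end{equation}
is a solution. For $c_3=0$ we get the \emph{Doyle spirals}, among which we count the regular pattern. They are discrete exponential functions. For $c_3\neq0$ we get Schramm's discrete error functions, see also \cite{bhr}.

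Our main result, Theorem~\ref{thm:class}, describes all solutions of \eqref{eq:main}, with no assumption at infinity. A solution has a conjugate function $\psi$, which records how the pattern turns. If $u$ is not affine then, after possibly replacing $u$ by $-u$, the limits
\[
\alpha_\pm(y)=\lim_{x\to\pm\infty}\Big(\psi(x,y)+\frac\pi2|x|\Big),\qquad
\beta_\pm(x)=\lim_{y\to\pm\infty}\Big(\frac\pi2|y|-\psi(x,y)\Big)
\]
are finite. They are convex and $\frac\pi2$-Lipschitz, and for all signs $\sigma,\tau$
\[
\alpha_\sigma(y)+\beta_\tau(x)>\frac\pi2(\sigma x+\tau y).
\]
Conversely, any four functions with these properties come from exactly one pattern, up to similarity. In particular, the entire patterns in the plane form an infinite-dimensional family. Schramm proved infinite-dimensionality for the larger class of patterns on the sphere. In the plane, \eqref{eq:bilinear} are the only earlier examples that we know of.

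We start from the idea used by Blanc, Parviainen and Rossi \cite{bpr} for dynamic programming principles, which goes back to the PDE argument in \cite[Section 5.3]{cc}. By translation invariance, a difference of a solution satisfies an elliptic equation of its own, and one applies to it an estimate that needs no regularity of the coefficients. Hua and Zhou \cite{hz} used differences in this way for hexagonal circle packings. The obstacle here is that $g'=1/\cosh$ decays, so that the equation for the differences is not uniformly elliptic. The Liouville theorem that a H\"older estimate would give is false, by \eqref{eq:bilinear}. We use instead an anisotropic length-area estimate. It shows that almost every level curve of a horizontal difference is eventually a horizontal ray, along which the vertical difference grows fast. The finiteness of $\alpha_\pm$ and $\beta_\pm$ follows, and existence and uniqueness are then proved with explicit barriers.

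The classification has a geometric application. The discs of a pattern glue to a simply connected surface spread over the plane. Schramm \cite{schramm} asked whether an entire pattern must be a Doyle spiral if this surface is the universal cover of $\CC\setminus\{0\}$. The problem is restated in \cite[Section 1]{hz}, where its hexagonal analogue is proved under the assumption that the angles at which the circles are seen from the origin stay away from $\pi$. In Section~\ref{sec:surface} we show that the answer to Schramm's question is yes. In fact, every entire pattern other than a Doyle spiral lies on the Riemann surface of the error function.

Rigidity of infinite patterns has been central to the subject since Rodin and Sullivan \cite{rs} used it to prove that circle packings converge to the Riemann map. For embedded patterns, general rigidity theorems are due to He \cite{he} and B\"ucking \cite{bucking}. They do not apply to immersed patterns. For these, Schramm \cite[Section 7]{schramm} characterized the square grid Doyle spirals under an additional global hypothesis. On the hexagonal lattice, Doyle spirals were characterized among coherent packings in \cite{bds}, and among packings with a one-sided bound on the ratios of radii in one direction in \cite{hz}.

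We do not treat the hexagonal lattice. Nor do we treat patterns on the sphere in which some disc contains $\infty$, since these are not described by \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $a=\pi/2$ and $\Z'=\Z+\frac12$. We identify the edges and faces of the square grid with their centers. The sets of vertices, faces, horizontal edges and vertical edges are then
\[
V=\Z\times\Z,\qquad V^*=\Z'\times\Z',\qquad E_1=\Z'\times\Z,\qquad E_2=\Z\times\Z'.
\]
Each of them is a square lattice, in which $z\sim z'$ means $|z-z'|=1$. We use the centered differences $D_jf(z)=f(z+e_j/2)-f(z-e_j/2)$, and write $D$ for functions of one variable. A function on a lattice is \emph{$a$-Lipschitz} if its values at neighbors differ by at most $a$.

\begin{definition}
An entire pattern is a family of circles $C_v\subset\CC$, $v\in V$, with the following properties. Neighboring circles are orthogonal. The four circles of each face pass through a common point, at which the diagonally opposite ones are externally tangent. The four such points on $C_v$ occur in the same cyclic order as the four faces around $v$.
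\end{definition}

The centers and the intersection points of two neighboring circles $C_v$, $C_{v'}$ span a kite. It has right angles at the intersection points and the angle $2\arctan(r(v')/r(v))$ at the center of $C_v$. Equation \eqref{eq:main} says that the four angles at each center add up to $2\pi$. Conversely, given a solution, we glue the corresponding kites. This gives a flat surface $S$ homeomorphic to the plane, the \emph{surface of the pattern}. Its developing map $S\to\CC$ is a local isometry and produces the circles. Thus entire patterns up to orientation preserving similarity correspond to solutions of \eqref{eq:main} up to an additive constant, see \cite{schramm}.

The function $g$ is an odd increasing bijection from $\R$ to $(-a,a)$. We denote its inverse by $G$, and note that
\begin{equation}\label{eq:g}
0<g'\le1,\qquad a-g(t)\le 2e^{-t},\qquad G(a-\xi)=-\log\tan(\xi/2).
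\end{equation}
For a solution $u$ we put $p=D_1u$ and $P=g(p)$ on $E_1$, and $q=D_2u$ and $Q=g(q)$ on $E_2$. Then
\begin{equation}\label{eq:CR}
D_1P=-D_2Q\quad\text{in }V,\qquad D_2p=D_1q\quad\text{in }V^*.
\end{equation}
By the first identity there is a function $\psi:V^*\to\R$, unique up to a constant, with
\[
D_2\psi=P,\qquad D_1\psi=-Q.
\]
We call it a \emph{conjugate} of $u$. Its increments lie in $(-a,a)$, and the second identity reads
\begin{equation}\label{eq:dual}
\LL\psi(z):=\sum_{z'\sim z}G\big(\psi(z')-\psi(z)\big)=0\quad\text{in }V^*.
\end{equation}
In the same way, every solution of \eqref{eq:dual} is a conjugate of a solution $u$, which is unique up to a constant.

The operator $\LL$ satisfies the comparison principle. Let $\Omega\subset V^*$ be finite, and let $\partial\Omega$ be the set of points outside $\Omega$ with a neighbor in $\Omega$. If $\LL\psi$ and $\LL\Psi$ are defined in $\Omega$ and $\LL\psi\ge\LL\Psi$ there, then
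\[
\max_\Omega(\psi-\Psi)\le\max_{\partial\Omega}(\psi-\Psi).
\]
Indeed, since $G$ is strictly increasing, a maximum of $\psi-\Psi$ over $\Omega\cup\partial\Omega$ that is attained at a point of $\Omega$ is also attained at its neighbors.

Let $\sigma,\tau\in\{+,-\}$. The function $\psi+a\sigma x$ is strictly increasing in $\sigma x$, and $a\tau y-\psi$ is strictly increasing in $\tau y$. Hence the following limits exist in $(-\infty,+\infty]$.

\begin{definition}
The limits of $\psi$ are the four functions on $\Z'$ given by
\begin{equation}\label{eq:limits}
\alpha_\sigma(y)=\lim_{x\to\sigma\infty}\big(\psi(x,y)+a\sigma x\big),\qquad
\beta_\tau(x)=\lim_{y\to\tau\infty}\big(a\tau y-\psi(x,y)\big).
\end{equation}
We say that $u$, $\psi$ and the pattern are of positive type if all four functions are finite. They are of negative type if $-u$ is of positive type.
\end{definition}

Equivalently, $u$ is of positive type if for all $x,y\in\Z'$ and all $\sigma,\tau$
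\begin{equation}\label{eq:sums}
\sum_{m\ge1}\big(a-\sigma Q(\sigma m,y)\big)<\infty,\qquad
\sum_{n\ge1}\big(a-\tau P(x,\tau n)\big)<\infty .
\end{equation}
The transformations
\begin{equation}\label{eq:sym}
\psi\mapsto\psi(-x,y),\qquad \psi\mapsto\psi(x,-y),\qquad \psi\mapsto-\psi(y,x)
\end{equation}
preserve \eqref{eq:dual} and permute the four limits. The last one exchanges $\alpha_\pm$ with $\beta_\pm$.

\begin{definition}[Admissible quadruple]
A quadruple $(\alpha_+,\alpha_-,\beta_+,\beta_-)$ of real functions on $\Z'$ is admissible if
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{h1} each of the four functions is convex and $a$-Lipschitz,
\item\label{h2} $\alpha_\sigma(y)+\beta_\tau(x)>a(\sigma x+\tau y)$ for all $x,y\in\Z'$ and all $\sigma,\tau$.
\end{enumerate}
\end{definition}

The admissible quadruples form a convex set. For example, $\alpha_\pm(y)=a|y|+c$ and $\beta_\pm(x)=a|x|$ are admissible for every $c>0$. Given an admissible quadruple, we write
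\[
\tilde\alpha_\sigma(y)=\alpha_\sigma(y)-a|y|,\qquad \tilde\beta_\tau(x)=\beta_\tau(x)-a|x|.
\]
By \ref{h1} these functions do not increase as we move away from the origin along either half-line, and by \ref{h2} they are bounded below. So they have finite limits at $\pm\infty$, and for some $M>0$
\begin{equation}\label{eq:M}
|\tilde\alpha_\pm|\le M,\qquad|\tilde\beta_\pm|\le M.
\end{equation}

\section{Asymptotic behavior and classification}

The first step is to show that the two types exhaust the solutions that are not affine.

\begin{theorem}\label{thm:types}
Every solution of \eqref{eq:main} is affine, of positive type, or of negative type, and these cases exclude each other.
\end{theorem}

The proof is based on the equation for $p$. Subtracting \eqref{eq:main} from its horizontal translate gives
\[
D_1(c\,D_1p)+D_2(c\,D_2p)=0,
\]
where the coefficients $c\in(0,1]$ are difference quotients of $g$. We have no lower bound for them. What we do know is that the flux of $p$ through any of its level curves is at most $\pi$, because $Q$ is conjugate to $p$ and is bounded. We shall compare this with the length of the level curves. The picture behind the argument is the rectangle tiling of a planar network \cite{bsst}. The estimate is a form of discrete extremal length \cite{duffin}, used as in the classical star theorem of Gross.

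Let us define the level curves. A \emph{step} is a segment joining two neighbors in $E_2$. We label it by its midpoint $z$, so that $z\in V$ for vertical steps and $z\in V^*$ for horizontal ones. The step $z$ separates two neighbors in $E_1$. Let $I_z$ be the open interval between the values of $P$ at these two points. If $I_z\ne\emptyset$, we orient the step so that the larger value is on its left. By \eqref{eq:CR}, \emph{$q$ increases strictly along every oriented step}, and
\begin{equation}\label{eq:I}
|I_z|=|D_2Q(z)|\quad\text{for }z\in V,\qquad |I_z|\le|D_1q(z)|\quad\text{for }z\in V^*.
\end{equation}
For the inequality we used $g'\le1$.

Let $s$ lie outside the countable set $P(E_1)$, and call $z$ an \emph{$s$-step} if $s\in I_z$. The sign changes of $P-s$ around a point of $E_2$ alternate, so as many $s$-steps leave this point as enter it. Therefore every $s$-step extends to a bi-infinite oriented path of $s$-steps. When there are two continuations, we choose one according to a fixed order of the four directions. The path is simple, because $q$ increases along it.

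Suppose now that $p$ is not constant. Fix a step for which the interval $I=I_z$ is not empty, and let $\zeta_0\in E_2$ be its final point. For $s\in I\setminus P(E_1)$ we denote by $\Gamma_s=(\zeta_k)_{k\in\Z}$ the path of $s$-steps through this step. Each $\zeta_k$ is a piecewise constant function of $s$, so the sets of levels considered below are measurable.

\begin{lemma}\label{lem:growth}
For almost every $s\in I$,
\[
\frac{q(\zeta_k)}{\log|\zeta_k|}\to\pm\infty\qquad\text{as }k\to\pm\infty .
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ reverses the orientation of all steps, so it is enough to consider $k\to+\infty$. Let $T\ge1$ and $\ell=T^{3/4}$. Let $\Sigma_T$ be the set of $s$ for which there is $k>0$ with
\[
q(\zeta_k)-q(\zeta_0)\le T\qquad\text{and}\qquad|\zeta_k-\zeta_0|\ge\sqrt T\,e^{\ell}.
\]
We claim that
\begin{equation}\label{eq:measure}
|\Sigma_T|\le CT^{-1/4}
\end{equation}
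with an absolute constant $C$.

For $s\in\Sigma_T$, let $\gamma_s$ be the set of steps of $\Gamma_s$ between $\zeta_0$ and the first such $\zeta_k$. Put
\[
j(z)=|\{s\in\Sigma_T: z\in\gamma_s\}|\le|I_z|.
\]
Along $\gamma_s$ the function $Q$ increases by less than $\pi$, and $q$ by at most $T$. Hence \eqref{eq:I} gives
\begin{equation}\label{eq:energy}
\sum_{z\in V}j(z)^2\le\int_{\Sigma_T}\sum_{z\in\gamma_s\cap V}|I_z|\,ds\le\pi|\Sigma_T|,
\qquad
\sum_{z\in V^*}j(z)^2\le T|\Sigma_T|.
\end{equation}

Write $\zeta_0=(x_0,y_0)$ and define
\[
\rho(x,y)=1+\frac{|x-x_0|}{\sqrt T}+|y-y_0|,\qquad\chi=\min\{\log\rho,\ell\}.
\]
Let $\omega(z)=2/\rho(z)$ if $\rho(z)\le e^\ell+1$, and $\omega(z)=0$ otherwise. The function $\chi$ changes by at most $\omega(z)$ along a vertical step $z$, and by at most $\omega(z)/\sqrt T$ along a horizontal one. For $R\ge1$, at most $C\sqrt TR^2$ points of $V\cup V^*$ satisfy $\rho\le R$. Summing over dyadic ranges of $\rho$, we get $\sum\omega^2\le C\sqrt T\ell$.

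Along each $\gamma_s$ the function $\chi$ goes from $0$ to $\ell$. We integrate in $s$, and use the Cauchy--Schwarz inequality and \eqref{eq:energy}, to obtain
\[
\ell\,|\Sigma_T|\le\sum_{V}j\omega+\frac1{\sqrt T}\sum_{V^*}j\omega
\le C|\Sigma_T|^{1/2}\big(\sqrt T\ell\big)^{1/2}.
\]
Thus $|\Sigma_T|\le C\sqrt T/\ell$, which is \eqref{eq:measure}.

By the Borel--Cantelli lemma, almost every $s$ belongs to only finitely many of the sets $\Sigma_{2^i}$. Fix such an $s$. Since $\Gamma_s$ is simple, $|\zeta_k|\to\infty$, and therefore $q(\zeta_k)\to\infty$. For large $k$, let $T$ be the least power of two with $T\ge q(\zeta_k)-q(\zeta_0)$. Then $s\notin\Sigma_T$, which gives $\log|\zeta_k|\le Cq(\zeta_k)^{3/4}$.
\end{proof}

Since $g$ approaches $\pm a$ exponentially fast, this growth leaves no room for vertical steps.

\begin{lemma}\label{lem:rays}
For almost every $s\in I$, the two ends of $\Gamma_s$ are horizontal rays that go to infinity in opposite directions. If $\Gamma_s$ runs from left to right, then the first sum in \eqref{eq:sums} is finite for all $y$ and $\sigma$.
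\end{lemma}

\begin{proof}
Let $Z=\{z\in V\setminus\{0\}:|I_z|\le|z|^{-3}\}$. Since $\sum_Z|I_z|<\infty$, almost every $s$ lies in $I_z$ for only finitely many $z\in Z$. Take such an $s$ for which Lemma~\ref{lem:growth} holds. By \eqref{eq:g}, for all large $k$,
\begin{equation}\label{eq:fast}
a-Q(\zeta_k)\le|\zeta_k|^{-4},\qquad a+Q(\zeta_{-k})\le|\zeta_{-k}|^{-4}.
\end{equation}
By \eqref{eq:I}, all but finitely many vertical steps of $\Gamma_s$ then belong to $Z$. So $\Gamma_s$ has finitely many vertical steps. As it is simple, its ends are horizontal rays. By \eqref{eq:fast}, $a-Q$ is summable on the forward ray and $a+Q$ is summable on the backward ray.

Next, \eqref{eq:CR} gives, for any $m_1\le m_2$,
\[
\Big|\sum_{m=m_1}^{m_2}\big(Q(m,y+1)-Q(m,y)\big)\Big|
=\Big|\sum_{m=m_1}^{m_2}D_1P(m,y+\tfrac12)\Big|<2a .
\]
Thus if one of the positive functions $a\pm Q$ is summable on a horizontal ray, it is summable on every horizontal ray with the same direction. They cannot both be summable on the same ray, so the two ends have opposite directions. The last assertion follows as well.
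\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
As $m\to+\infty$, the function $q(m,\frac12)$ is constant in the first case, tends to $+\infty$ in the second, and tends to $-\infty$ in the third. So the cases are exclusive.

Assume that $u$ is not affine. By \eqref{eq:CR}, $p$ is constant if and only if $q$ is, so neither is constant. Let $\Gamma$ be a path given by Lemma~\ref{lem:rays}. Replacing $u$ by $-u$ if necessary, we may assume that it runs from left to right. Then the first sum in \eqref{eq:sums} is finite.

Now apply the lemma with the two coordinates exchanged. We get a path $\Gamma'$ in the lattice $E_1$, along which $p$ increases, and whose ends are vertical rays with opposite directions. If $\Gamma'$ runs upwards, the second sum in \eqref{eq:sums} is finite and we are done.

The path $\Gamma$ divides the plane into an upper part, which lies on its left, and a lower part. An edge of $\Gamma'$ can meet $\Gamma$ only by crossing one of its steps at the midpoint. It then joins the two points of $E_1$ that this step separates. Since $p$ increases along $\Gamma'$, the crossing goes from the right of $\Gamma$ to its left. So $\Gamma'$ never passes from the upper part to the lower one, and it must run upwards.
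\end{proof}

The limits \eqref{eq:limits} describe $\psi$ along each row and each column. We now show that they describe it in all directions. Put
\[
\phi(x,y)=\psi(x,y)-a(|y|-|x|).
\]

\begin{theorem}\label{thm:asymp}
If $\psi$ is of positive type, then its limits form an admissible quadruple, and
\begin{equation}\label{eq:asymp}
\phi(x,y)=\frac{|x|\,\tilde\alpha_\sigma(y)-|y|\,\tilde\beta_\tau(x)}{|x|+|y|}+o(1)
\qquad\text{as }|x|+|y|\to\infty,
\end{equation}
where $\sigma$ and $\tau$ are the signs of $x$ and $y$.
\end{theorem}

\begin{proof}
The convergence in \eqref{eq:limits} is strictly monotone, so for all $x,y,\sigma,\tau$
\begin{equation}\label{eq:sandwich}
a\tau y-\beta_\tau(x)<\psi(x,y)<\alpha_\sigma(y)-a\sigma x .
\end{equation}
This gives \ref{h2}. The limits are $a$-Lipschitz because $\psi$ is. The second difference $D_2D_2\psi=D_2P$ has the sign of $D_2p=D_1q$. By \eqref{eq:sums}, $q(m,y)\to\pm\infty$ as $m\to\pm\infty$. Hence $D_1q(x,y)>0$ for infinitely many $x$ of either sign, and $DD\alpha_\pm(y)\ge0$. By \eqref{eq:sym} the functions $\beta_\pm$ are convex too, and \ref{h1} holds.

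By \eqref{eq:sym} again, it is enough to prove the inequality $\le$ in \eqref{eq:asymp} for $x,y>0$. If one coordinate stays bounded, it follows from \eqref{eq:limits} and \eqref{eq:M}. Adding a constant to $\psi$, we may assume that $\tilde\beta_+(+\infty)=0$. Then $\mu:=\tilde\alpha_+(+\infty)\ge0$ by \ref{h2}, and it remains to show that
\begin{equation}\label{eq:corner}
\limsup_{x,y\to+\infty}\Big(\phi(x,y)-\frac{\mu x}{x+y}\Big)\le0 .
\end{equation}

Fix $\delta\in(0,1)$ and let $\kappa=\mu+\delta$. For every $x>0$ we have
\begin{equation}\label{eq:top}
\lim_{y\to+\infty}\phi(x,y)=-\tilde\beta_+(x)\le0 .
\end{equation}
By this and \eqref{eq:sandwich}, there is a positive $L\in\Z'$ such that
\begin{equation}\label{eq:sides}
\phi(\tfrac12,y)\le\delta\quad\text{and}\quad\phi(x,y)\le\kappa\qquad\text{for }x>0,\ y\ge L.
\end{equation}
Let $K<R$ be large integers. We use the coordinates $X=x-\frac12+K$ and $Y=y-L$. In the half-strip $K\le X\le R$, $Y\ge0$, we define
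\[
b=\frac{X(R+Y)}{R(X+Y)}\in[0,1],\qquad
\Phi=\delta+\kappa F(b),\qquad\text{where } F(t)=\frac{1-e^{-\delta t}}{1-e^{-\delta}} .
\]
Note that $F(0)=0$, $F(1)=1$, and $0<F'\le1+\delta$ on $[0,1]$.

We claim that $\Psi=a(y-x)+\Phi$ satisfies $\LL\Psi<0$ for $K<X<R$ and $Y\ge1$, provided that $K$ is large in terms of $\delta$ and $\mu$. At such a point, with $N=X+Y$,
\[
b(X\pm1,Y)-b(X,Y)=\pm h_\pm,\qquad b(X,Y\pm1)-b(X,Y)=\mp k_\pm,
\]
where
\[
h_\pm=\frac{Y(R+Y)}{RN(N\pm1)}\in\Big(0,\frac2K\Big],\qquad
k_\pm=\frac{X(R-X)}{RN(N\pm1)}\in\Big(0,\frac1K\Big].
\]
So $\Phi$ is strictly increasing in $x$ and strictly decreasing in $y$, with small increments, and $\LL\Psi$ is defined. By \eqref{eq:g},
\[
\LL\Psi=H(h_+)+H(k_-)-H(-h_-)-H(-k_+),
\]
where
\[
H(t)=\log\tan\frac{\kappa|F(b+t)-F(b)|}{2}
=\log\frac{\kappa F'(b)|t|}{2}-\frac{\delta t}{2}+O(t^2),
\]
and the implied constant depends only on $\mu$. The logarithms cancel, because $h_+k_-=h_-k_+$. With $w=h_++h_-+k_++k_-\le6/K$ we are left with
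\[
\LL\Psi=-\frac\delta2w+O(w^2),
\]
and the claim follows.

We have $b=1$ where $Y=0$ or $X=R$, and $\Phi\ge\delta$ everywhere. So \eqref{eq:sides} gives $\phi\le\Phi$ on the three sides of the half-strip, and \eqref{eq:top} gives the same on all sufficiently high rows. By comparison, $\phi\le\Phi$ in the whole half-strip. Letting $R\to\infty$, we get
\[
\phi(x,y)\le\delta+(\mu+\delta)(1+\delta)\frac{X}{X+Y}\qquad\text{for }x>0,\ y\ge L.
\]
Since $\frac X{X+Y}-\frac x{x+y}\to0$ at infinity and $\delta$ is arbitrary, \eqref{eq:corner} follows.
\end{proof}

The $x$-difference of the main term in \eqref{eq:asymp} tends to zero as $|x|\to\infty$, uniformly in $y$. The same is therefore true of $D_1\phi$, which equals $\pm a-Q(m,y)$ for $\pm m>0$. Arguing likewise for $D_2\phi$, we obtain for solutions of positive type
\begin{equation}\label{eq:uniform}
\begin{aligned}
q(m,y)&\to\pm\infty\quad\text{as }m\to\pm\infty,\ \text{uniformly in }y,\\
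p(x,n)&\to\pm\infty\quad\text{as }n\to\pm\infty,\ \text{uniformly in }x.
\end{aligned}
\end{equation}

\subsection{Patterns with prescribed limits}

We now regard \eqref{eq:limits} as a Dirichlet condition at infinity, and show that \ref{h1} and \ref{h2} are the only restrictions on the data. On finite domains we use a variational principle in the angles, as in \cite{rivin,bs}. The way in which \ref{h2} rules out degeneration is modeled on the flux argument of Jenkins and Serrin \cite{js} for minimal graphs.

\begin{theorem}\label{thm:class}
Every admissible quadruple is the quadruple of limits of exactly one solution of \eqref{eq:dual}. Consequently, up to orientation preserving similarity, the entire patterns fall into three disjoint classes:
\begin{enumerate}[label=(\roman*)]
\item the Doyle spirals;
\item the patterns of positive type, which correspond bijectively through \eqref{eq:limits} to the admissible quadruples modulo the constants $(c,c,-c,-c)$;
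\item the patterns obtained from those in (ii) by replacing each radius $r$ by $1/r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorems~\ref{thm:types} and~\ref{thm:asymp}, since adding $c$ to $\psi$ adds $(c,c,-c,-c)$ to its limits. If two solutions have the same finite limits, their difference tends to zero at infinity by \eqref{eq:asymp}, so they coincide by comparison. It remains to prove existence.

\smallskip
\emph{Step 1: approximation.} Given an admissible quadruple, let
\[
\overline\psi=\min_\sigma\big(\alpha_\sigma(y)-a\sigma x\big),\qquad
\underline\psi=\max_\tau\big(a\tau y-\beta_\tau(x)\big),
\]
and let $\psi_0$ be the median of $\underline\psi$, $0$ and $\overline\psi$. These functions are $a$-Lipschitz. By \ref{h2} and \eqref{eq:M},
\begin{equation}\label{eq:psi0}
a(|y|-|x|)-M\le\underline\psi\le\psi_0\le\overline\psi\le a(|y|-|x|)+M .
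\end{equation}
For fixed $y$ and large $\sigma x$ we have $\psi_0=\alpha_\sigma(y)-a\sigma x$. For fixed $x$ and large $\tau y$ we have $\psi_0=a\tau y-\beta_\tau(x)$.

Let $\Omega_N=V^*\cap(-N,N)^2$. The function $W(t)=\int_0^tG$ is continuous and convex on $[-a,a]$. We minimize $\sum W(\psi(z')-\psi(z))$, where the sum runs over the edges with an endpoint in $\Omega_N$. The competitors are the functions equal to $(1-N^{-2})\psi_0$ on $\partial\Omega_N$ whose increments on these edges lie in $[-a,a]$. They form a nonempty compact set, so there is a minimizer $\psi_N$.

No increment of $\psi_N$ equals $\pm a$. Otherwise, since $W'(t)\to\pm\infty$ as $t\to\pm a$, the sum would have derivative $-\infty$ at $\psi_N$ along the segment towards $(1-N^{-2})\psi_0$. Hence $\LL\psi_N=0$ in $\Omega_N$.

On $\partial\Omega_N$ we have $\psi_N=\psi_0+O(1/N)$. Moving to the boundary along a row or a column, we find that $\underline\psi-O(1/N)\le\psi_N\le\overline\psi+O(1/N)$ in $\Omega_N$. So a subsequence converges pointwise to an $a$-Lipschitz function $\psi$ with $\underline\psi\le\psi\le\overline\psi$.

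\smallskip
\emph{Step 2: $\psi$ satisfies \eqref{eq:limits}.} The construction is compatible with \eqref{eq:sym}, so we only consider $\alpha_+$. Fix $y_0\in\Z'$. The limit of $\psi(x,y_0)+ax$ as $x\to+\infty$ exists by monotonicity and is at most $\alpha_+(y_0)$. To bound it from below, we use a conjugate of \eqref{eq:bilinear} as a barrier. Such a conjugate has the form $A(y)-B(x)$, where
\[
DA(n)=g(c_1+c_3n),\qquad DB(m)=g(c_2+c_3m).
\]

Let $\eps>0$. There is an affine function $l\le\alpha_+$ with slope in $(-a,a)$ and $l(y_0)>\alpha_+(y_0)-\eps$: take a suitable convex combination of a supporting line at $y_0$ and the constant $\min\alpha_+$. Choose $y_1\in\Z'$ with $y_1>|y_0|$ and $l(\pm y_1)\le ay_1-M$, and choose $c_1$ so that $g(c_1)$ is the slope of $l$. For small $c_3>0$ and a suitable additive constant we have $l-\eps\le A\le l$ on $[-y_1,y_1]$. Since $A$ is $a$-Lipschitz, it follows from \eqref{eq:M} that
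\[
A(y)\le a|y|-M\ \text{ for }|y|\ge y_1,\qquad A\le\alpha_+\le a|y|+M\ \text{ everywhere.}
\]
Next take $c_2=-c_3m_0$ with an integer $m_0\ge M/a$. By \eqref{eq:g} we can normalize $B$ so that $B(x)-ax$ decreases to $0$ as $x\to+\infty$. Since $B(2m_0-x)=B(x)$, we get
\[
B(x)\ge\max\{ax,\,2M-ax\}.
\]

If $|y|\ge y_1$ or $x<0$, these bounds and \eqref{eq:psi0} give $A(y)-B(x)\le\psi_0(x,y)$. If $|y|<y_1$ and $x$ is large, then $A(y)-B(x)\le\alpha_+(y)-ax=\psi_0(x,y)$. So $A-B\le\psi_0$ outside a finite set. Comparing with $\psi_N$ and passing to the limit, we obtain $A-B\le\psi$ everywhere. Therefore
\[
\lim_{x\to+\infty}\big(\psi(x,y_0)+ax\big)\ge A(y_0)>\alpha_+(y_0)-2\eps .
\]

\smallskip
\emph{Step 3: the increments of $\psi$ lie in $(-a,a)$.} Suppose that $\psi(z_1)-\psi(z_0)=a$ for two neighbors. Then $G(\psi_N(z_1)-\psi_N(z_0))\to+\infty$ along our subsequence. The equation at $z_0$ forces another of its terms to be unbounded below, so $\psi(z_0)-\psi(z_{-1})=a$ for some $z_{-1}\sim z_0$. In the same way $\psi(z_2)-\psi(z_1)=a$ for some $z_2\sim z_1$. Continuing, we get a path $z_k=(x_k,y_k)$, $k\in\Z$, with
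\[
\psi(z_k)=\psi(z_0)+ak.
\]
Since $\psi$ is $a$-Lipschitz, each finite piece of it is a shortest path in $V^*$.

The integer sequence $k-|y_k|+|x_k|$ is nondecreasing, and it is bounded by \eqref{eq:psi0}. So, with finitely many exceptions, each move of the path either increases $|y|$ or decreases $|x|$. It follows that the path comes from $\sigma\infty$ along some row $y$ and leaves to $\tau\infty$ along some column $x$. Thus, for all large $R\in\Z'$,
\[
\psi(x,\tau R)-\psi(\sigma R,y)=a(2R-\sigma x-\tau y).
\]
By Step 2, letting $R\to\infty$ gives $\alpha_\sigma(y)+\beta_\tau(x)=a(\sigma x+\tau y)$. This contradicts \ref{h2}.

We can now pass to the limit in $\LL\psi_N=0$, and conclude that $\psi$ solves \eqref{eq:dual}.
\end{proof}

\section{The surface of a pattern and Schramm's problem}\label{sec:surface}

Let $S$ be the surface of an entire pattern, with its path metric and its developing map $f:S\to\CC$. We regard $V$ and $V^*$ as subsets of $S$, namely the centers and the intersection points of the circles. An edge $vv'$ of the grid becomes a diagonal of a kite, of length at most $r(v)+r(v')$. Let $\partial S$ be the set of points added to $S$ by metric completion.

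If $f$ is the universal covering of $\CC\setminus\{0\}$, then $\partial S$ is a single point. Indeed, $f\to0$ along every Cauchy sequence without a limit in $S$, and $\dist(w,w')\le|f(w)|+|f(w')|$. So Schramm's problem can be settled by counting the points of $\partial S$.

To identify the surface completely, we use the following form of a theorem of Nevanlinna \cite{nevanlinna}. It is not needed for Corollary~\ref{cor:schramm}. An isolated point of $\partial S$ has a punctured neighborhood that covers a punctured disc, and the degree of this covering is called its order.

\begin{theorem}[\cite{bpm}]\label{thm:nev}
Let $S$ be a simply connected Riemann surface and $f:S\to\CC$ a local biholomorphism. Suppose that the completion of $S$ in the metric $|df|$ adds exactly $k$ points, $1\le k<\infty$, all of infinite order. Then there is a biholomorphism $h:\CC\to S$ such that $(f\circ h)'$ is the exponential of a polynomial of degree $k$.
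\end{theorem}

\begin{theorem}\label{thm:surface}
If an entire pattern is not a Doyle spiral, then $\partial S$ consists of exactly two points. Moreover, there are a biholomorphism $h:\CC\to S$ and constants $\lambda\ne0$ and $\nu$ such that
\[
f(h(z))=\lambda\int_0^ze^{-t^2}\,dt+\nu .
\]
\end{theorem}

\begin{proof}
Relabeling the circles by a quarter turn of $\Z^2$ exchanges the two types, as one sees from \eqref{eq:sums}. So by Theorem~\ref{thm:types} we may assume that the pattern is of positive type. By \eqref{eq:uniform} there is $K$ such that $\pm q\ge1$ where $\pm m\ge K$, and $\pm p\ge1$ where $\pm n\ge K$.

Let $v=(m,n)$ with $m\ge K$. Along the downward ray from $v$ the radii decrease by a factor of at least $e$ at each edge. This ray has length at most $3r(v)$ and leaves every compact subset of $S$, so it converges to a point $\omega_1\in\partial S$. Rays in adjacent columns approach each other, so $\omega_1$ does not depend on $v$. In the same way, the rightward rays from vertices $v$ with $n\le-K$ have length at most $3r(v)$ and a common limit. This limit is $\omega_1$, because both rays can be drawn from $(k,-k)$, and $r(k,-k)\to0$ as $k\to\infty$. Likewise, the upward rays in $m\le-K$ and the leftward rays in $n\ge K$ have a common limit $\omega_2$. Thus $(k,-k)\to\omega_1$, $(-k,k)\to\omega_2$, and
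\begin{equation}\label{eq:near}
\dist(v,\{\omega_1,\omega_2\})\le3r(v)\quad\text{for all but finitely many }v\in V.
\end{equation}

We need lower bounds for $d(w)=\dist(w,\partial S)$. The four kites at $v\in V$ contain the disc of radius $r(v)$ about $v$. The four kites at $z\in V^*$ contain the disc of radius $r_z/\sqrt2$ about $z$, where $r_z$ is the least radius of the four circles through $z$. Hence
\begin{equation}\label{eq:d1}
d(v)\ge r(v),\qquad d(z)\ge r_z/\sqrt2 .
\end{equation}
A general point $w\in S$ lies in one half of a kite. In suitable coordinates this is the triangle with vertices $z=0\in V^*$, $v_1=(r_1,0)$ and $v_2=(0,r_2)$, where $r_i=r(v_i)$. Write $w=(w_1,w_2)$, assume that $w\ne0$, and put
\[
t_i=\frac{r_i^2-|w-v_i|^2}{2r_i}=w_i-\frac{|w|^2}{2r_i}.
\]
Since $w_1/r_1+w_2/r_2\le1$, we have $w_1t_1+w_2t_2\ge|w|^2/2$. So $t_i\ge|w|/3$ for some $i$, and for this $i$
\begin{equation}\label{eq:d2}
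d(w)\ge r_i-|w-v_i|\ge t_i\ge|w|/3 .
\end{equation}

Consider now the staircase path through the vertices $(k,k)$ and $(k+1,k)$, $k\in\Z$. The radii increase towards both of its ends, so they are bounded below. On the hypotenuse of the triangle above we have $|w|\ge\min\{r_1,r_2\}/\sqrt2$. By \eqref{eq:d2}, $d\ge c>0$ on the staircase. For large $k$ every path from $(k,-k)$ to $(-k,k)$ crosses the staircase, and so has length at least $2c-o(1)$. Therefore $\omega_1\ne\omega_2$.

Next, \eqref{eq:d2} gives $d(z)\le4d(w)$, so $r_z\le6d(w)$ by \eqref{eq:d1}, and
\[
\dist(w,V)\le|w|+r_z\le9d(w).
\]
This also holds for $w=z$. Thus any $\omega\in\partial S$ is a limit of vertices $v_k$. By \eqref{eq:d1}, $r(v_k)\to0$. So these vertices leave every finite set, and \eqref{eq:near} gives $\omega\in\{\omega_1,\omega_2\}$.

Finally, both points have infinite order. Otherwise a small circle about one of them would be a Jordan curve in $S\cong\R^2$, and adding this point alone would make $S$ compact, hence complete. So Theorem~\ref{thm:nev} applies with $k=2$, and an affine change of the variable $z$ gives the stated formula.
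\end{proof}

\begin{corollary}\label{cor:schramm}
If the surface of an entire pattern is the universal cover of $\CC\setminus\{0\}$, then the pattern is a Doyle spiral.
\end{corollary}

Nothing is lost here by working in the plane, since an immersed pattern on the sphere whose surface omits $\infty$ is a planar pattern.

\section{Growth of the radii}

The results above show a gap between the Doyle spirals and all other patterns.

\begin{corollary}
An entire pattern is a Doyle spiral if either of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the ratios $r(m_k,n_k+1)/r(m_k,n_k)$ stay between two positive constants along some sequence with $|m_k|\to\infty$;
\item $\log r(v)=o(|v|\log|v|)$ as $|v|\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both conditions are invariant under $u\mapsto-u$, so it is enough to show that they fail for a solution of positive type. For (i) this is \eqref{eq:uniform}. For (ii), take $K\ge1$ such that $q\ge0$ for $m\ge K$. There \eqref{eq:g} gives $e^{-q}\le a-Q=D_1\phi$. Since $|\phi|\le M$ by \eqref{eq:sandwich}, the sum of $e^{-q}$ over $m\ge K$ is at most $2M$ in each row. By Jensen's inequality, the mean of $q$ over $K\le m<K+N$, $0<y<N$ is at least $\log(N/2M)$. So for one of these $m$
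\[
u(m,N)-u(m,0)\ge N\log\frac{N}{2M},
\]
and (ii) fails.
\end{proof}

On the other side of the gap there is a great deal of freedom. This may seem surprising, since by Theorem~\ref{thm:surface} all these patterns lie on the same surface, up to similarity. The freedom can be read off from the radii, because \eqref{eq:limits} gives
\[
D\alpha_\sigma(n)=\lim_{x\to\sigma\infty}g(p(x,n)),\qquad
D\beta_\tau(m)=\lim_{y\to\tau\infty}g(q(m,y)).
\]
For Schramm's patterns \eqref{eq:bilinear}, the limits of $p$ along the rows and of $q$ along the columns are arithmetic progressions. Take instead any nondecreasing real sequences $(s_n)_{n\in\Z}$ and $(t_m)_{m\in\Z}$ with
\begin{equation}\label{eq:summable}
\sum_{k\ge1}\big(e^{-s_k}+e^{s_{-k}}+e^{-t_k}+e^{t_{-k}}\big)<\infty,
\end{equation}
for instance $s_n=n^3$ and $t_m=\sinh m$. Choose $\alpha$ and $\beta$ with $D\alpha(n)=g(s_n)$ and $D\beta(m)=g(t_m)$. They satisfy \ref{h1}. By \eqref{eq:g} and \eqref{eq:summable}, $\alpha(y)-a|y|$ and $\beta(x)-a|x|$ are bounded. Hence $(\alpha+c,\alpha+c,\beta,\beta)$ is admissible for every large $c$, and different values of $c$ give different classes in Theorem~\ref{thm:class}. We have proved the following.

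\begin{proposition}
For any two nondecreasing sequences that satisfy \eqref{eq:summable}, there is a one-parameter family of entire patterns, with pairwise nonproportional radius functions, such that for every row $n$ and every column $m$
\[
\lim_{|k|\to\infty}\frac{r(k+1,n)}{r(k,n)}=e^{s_n},\qquad
\lim_{|k|\to\infty}\frac{r(m,k+1)}{r(m,k)}=e^{t_m}.
\]
\end{proposition}

\end{document}
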